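\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\nvec}{{\bf n}}
\newcommand{\rvec}{{\bf r}}
\newcommand{\svec}{{\bf s}}
\newcommand{\uvec}{{\bf u}}
\newcommand{\pvec}{{\bf p}}
\newcommand{\fvec}{{\bf f}}
\newcommand{\Uvec}{{\bf U}}
\newcommand{\nuvec}{{\boldsymbol\nu}}
\newcommand{\jhat}{{\boldsymbol{\hat\jmath}}}
\newcommand{\xhat}{{\bf\hat x}}
\newcommand{\zhat}{{\bf\hat z}}
\newcommand{\Emin}{E_{\text{min}}}
\newcommand{\Ecal}{{\cal E}}
\newcommand{\wt}{{\tilde w}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Sharp elastic energy estimates for reflection-symmetric topologies in a rectangular prism}
\author{Claude}
\date{Autonomous unpublished manuscript}
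\maketitle

\begin{abstract}
A nematic liquid crystal in a rectangular prism may be modelled by a unit-vector field tangent to the faces. We study the infimum of the one-constant elastic energy for a reflection-symmetric topology. The best previous upper and lower bounds differ by a factor which is at least $\sqrt3$ and grows without limit with the aspect ratios. We determine the infimum up to an additive error which depends only on the prism. The leading term is an explicit piecewise-linear function of the topological invariants, and the error terms are of optimal order. We also derive a second pair of bounds whose ratio is at most $12$ for every prism and every reflection-symmetric topology. These give the exact leading behaviour in thin prisms.
\end{abstract}

\section{Introduction}\label{sec:intro}

A liquid crystal cell with several stable configurations can hold an image without drawing power. One way to obtain such configurations is to pattern the cell with posts or other polyhedral features \cite{kg}. In the simplest model, the nematic occupies a polyhedron and its orientation is a unit-vector field $\nvec$, tangent to the faces and continuous except at the vertices. Such fields fall into infinitely many homotopy classes, or topologies, and one would like to know how much elastic energy each topology requires.

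The topologies were classified by Robbins and Zyskin \cite{rz}, and the energy has been studied in a series of papers by Majumdar, Robbins and Zyskin. After a general lower bound \cite{mrz04a}, they considered a rectangular prism with edge lengths $L_x\ge L_y\ge L_z$ and diagonal $L$ \cite{mrz04b,mrz06}. For the reflection-symmetric topologies, it is shown in \cite{mrz06} that the infimum energy satisfies
\begin{equation}\label{eq:old1}
4\pi L_z\sum_\sigma|w_\sigma|\le \Emin\le 36\pi L\sum_\sigma|w_\sigma|,
\end{equation}
where the $w_\sigma$ are the wrapping numbers. Arbitrary prism topologies are treated in \cite{mrz08}, with bounds whose ratio is of order $(L_x/L_z)^3$. The strongest result known to us in the reflection-symmetric case is that of \cite{mrz09}. There the infimum energy $\Ecal$ of the corresponding two-dimensional problem, on an octant of a sphere, is computed exactly by means of nonabelian invariants, and it is deduced that
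\begin{equation}\label{eq:old2}
4L_z\,\Ecal\le\Emin\le 4L\,\Ecal .
\end{equation}
The remaining factor $L/L_z$ is three-dimensional in origin. It is never less than $\sqrt3$, however complicated the topology, and it is large for thin or long prisms.

In this paper we close this gap in two ways. Let $\Lambda=L_y/L_z$. Our main result (Theorems~\ref{thm:lower} and \ref{thm:upper}) is that, for every prism and every reflection-symmetric topology,
\begin{equation}\label{eq:main}
-4\pi L_z(4+\Lambda^2)\ \le\ \Emin-E_0\ \le\ 4\pi L_z(3+\log\Lambda).
\end{equation}
Here $E_0$ is an explicit piecewise-linear function of the invariants, given in (\ref{eq:E0}) below. The errors do not depend on the topology or on $L_x$. In a given prism, therefore, the ratio of the upper and lower bounds tends to $1$ along every sequence of distinct topologies.

Our second result (Theorems~\ref{thm:lower2} and \ref{thm:upper2}) is uniform in the shape of the prism. Let $q\pi/2$ be the magnitude of the net angle through which $\nvec$ turns about a corner of one of the largest faces, and let
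\begin{equation}\label{eq:B}
B_1=4\pi L_z\sum_\sigma|w_\sigma|,\qquad B_2=2\pi q^2L_z\log\left(1+\frac{\Lambda}{q}\right).
\end{equation}
Then
\begin{equation}\label{eq:main2}
\max(B_1,B_2)\le\Emin\le 2B_1+10B_2 .
\end{equation}
The inequality $\Emin\ge B_1$ is that of \cite{mrz06}; the other two are new. The ratio of the bounds in (\ref{eq:main2}) is at most $12$.

The problem belongs to the circle of ideas opened by Brezis, Coron and Lieb \cite{bcl}, who showed that the least energy of a system of point defects is approached by concentration along lines. Our upper bounds adapt their construction to the edges of the prism. Concentration near edges was observed in \cite{mrz04b}, and layered configurations of the kind we insert there are used in two dimensions in \cite{mrz09}. The main new ingredients are in the lower bounds. These are a weighted estimate for the energy forced by winding along a single face, which requires no condition on the midplanes of the prism, and a family of surfaces on which the contributions of different faces can be added.

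The paper is arranged as follows. Section~\ref{sec:top} recalls the invariants and defines $E_0$. The lower bounds are derived in Section~\ref{sec:lower}. In Section~\ref{sec:elem} we decompose a topology into elementary pieces, each of which can be carried by an edge. The upper bounds are derived in Section~\ref{sec:upper}, and Section~\ref{sec:disc} discusses consequences. Appendix~\ref{sec:app} contains a counting argument used in Section~\ref{sec:lower}.

\section{Reflection-symmetric topologies and their invariants}\label{sec:top}

Let $P$ be the prism $0\le r_j\le L_j$, $j=x,y,z$, with its vertices removed. A {\it configuration} is a continuous map $\nvec:P\to S^2$ which is tangent to the faces and has finite one-constant energy
\begin{equation}
E(\nvec)=\int_P|\nabla\nvec|^2\,dV .
\end{equation}
A topology is {\it reflection symmetric} if it contains a configuration satisfying
\begin{equation}\label{eq:refl}
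\nvec(x,y,z)=\nvec(L_x-x,y,z)=\nvec(x,L_y-y,z)=\nvec(x,y,L_z-z).
\end{equation}
We write $\Emin$ for the infimum of $E$ over all configurations, symmetric or not, with a given reflection-symmetric topology.

We use the following facts from \cite{rz,mrz06}. A reflection-symmetric topology is determined by three invariants $(e,k,\Omega)$ at the origin. The {\it edge signs} $e_j=\pm1$ are defined by $\nvec=e_j\jhat$ on the $j$-edge, ie the edge along the $j$-axis. The {\it kink numbers} $k_j$ are integers. Along a path in the face $z=0$ from the $x$-edge to the $y$-edge, the azimuthal angle of $\nvec$ changes by
\begin{equation}\label{eq:kink}
\frac{\pi}{2}\,(e_xe_y-4k_z),
\end{equation}
and $k_x$, $k_y$ are defined by cyclic permutation. The {\it trapped area} $\Omega$ is the signed area of the image of a surface separating the origin from the other vertices.

For a triple of signs $\sigma$, let $O_\sigma=\{\svec\in S^2\,|\,\sigma_js_j>0\text{ for all }j\}$. The {\it wrapping number} $w_\sigma$ is the signed number of preimages, on such a surface, of a regular value in $O_\sigma$. With the orientation conventions of \cite{mrz06},
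\begin{equation}\label{eq:wrap}
w_\sigma=\frac{\Omega}{4\pi}+\frac12\sum_j\sigma_jk_j+e_xe_ye_z\left(\frac18-\delta_{\sigma,e}\right).
\end{equation}

It is convenient to treat the trapped area as a fourth kink number. Let
\begin{equation}
k_0=\frac{\Omega}{2\pi}+\frac{e_xe_ye_z}{4},\qquad K=(k_0,k_x,k_y,k_z).
\end{equation}
The index $\mu$ will run over $0,x,y,z$, and $j$ over $x,y,z$. Then (\ref{eq:wrap}) becomes
\begin{equation}\label{eq:wrap2}
w_\sigma=\wt_\sigma-e_xe_ye_z\,\delta_{\sigma,e},\qquad \wt_\sigma=\frac12\Big(k_0+\sum_j\sigma_jk_j\Big).
\end{equation}
Since the $w_\sigma$ are integers, $k_0$ is an integer and $\sum_\mu k_\mu$ is even. Given $e$, the wrapping numbers determine $K$.

We define the nonnegative integers
\begin{align}
N=N(K)&=\max\Big(|k_0|,\,|k_x|,\,|k_y|,\,|k_z|,\ \half\sum_\mu|k_\mu|\Big),\\
M=M(K)&=\max\big(0,\ |k_y|+|k_z|-N\big).
\end{align}
The leading term in (\ref{eq:main}) is
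\begin{equation}\label{eq:E0}
E_0=16\pi\Big(L_z\,N+(L_y-L_z)\,|k_z|+\min(L_x-L_y,\,L_z)\,M\Big).
\end{equation}
We also set $q_z=|e_xe_y-4k_z|$, and define $q_x$, $q_y$ cyclically. These are odd positive integers, and $q_j\ge4|k_j|-1$. The integer $q$ in (\ref{eq:B}) is $q_z$.

Finally, let $\ell_j=L_j/2$, let $R=\{\rvec\in P\,|\,r_j\le\ell_j\text{ for all }j\}$, and let $E_R$ denote the energy in $R$. An {\it octant configuration} is a continuous finite-energy map $\nvec:R\to S^2$ with $n_j=0$ on the face $r_j=0$. No condition is imposed on the midplanes $r_j=\ell_j$. Every octant configuration extends to $P$ by (\ref{eq:refl}). Conversely, a configuration with reflection-symmetric topology may be reflected, without changing its topology, so that $R$ is its octant of least energy. Hence, as in \cite{mrz06,mrz09},
\begin{equation}\label{eq:eight}
\Emin=8\inf E_R(\nvec),
\end{equation}
where the infimum is over octant configurations with invariants $(e,K)$.

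\section{Lower bounds for the elastic energy}\label{sec:lower}

Smooth configurations are dense in each topology with respect to the $W^{1,2}$-norm (\cite{mrz04a}; see also \cite[Section 2]{mrz08}). Throughout this section we may therefore take $\nvec$ to be a smooth octant configuration with invariants $(e,K)$. For a surface $S\subset R$, we write $\nabla_S$ for the tangential gradient and $J$ for the Jacobian of the restriction of $\nvec$ to $S$. In any orthonormal tangent frame $\partial_1,\partial_2$,
\begin{equation}\label{eq:local}
|J|\le|\partial_1\nvec|\,|\partial_2\nvec|\le\half|\nabla_S\nvec|^2 .
\end{equation}

We need two estimates on surfaces. The first is a coarse form, expressed in terms of $N$, of the two-dimensional result of \cite{mrz09}. The idea of counting preimages without sign, and of obtaining a nonabelian bound from four suitably chosen octants, comes from that paper. We give a direct proof. Let $O=\{\svec\in S^2\,|\,s_j\ge0\text{ for all }j\}$.

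\begin{lem}\label{lem:area}
Let $S\subset R$ be a surface whose radial projection is a bi-Lipschitz homeomorphism onto $O$. Then
\begin{equation}
\int_S|\nabla_S\nvec|^2\,dS\ge4\pi N-5\pi .
\end{equation}
\end{lem}

\begin{proof}
By (\ref{eq:local}) it suffices to bound $2\int|J|$, which does not depend on the parameterisation. So we regard $\nvec|_S$ as a Lipschitz map $\uvec:O\to S^2$, with $u_j=0$ on the side $s_j=0$. We may assume that $\uvec$ is smooth. Indeed, extend $\uvec$ to $S^2$ so that it commutes with the three coordinate reflections, mollify with a rotation-invariant kernel, and normalise. The resulting maps satisfy the boundary conditions and converge to $\uvec$ uniformly and in $W^{1,2}$, so their invariants and the integrals $\int|J|$ converge too.

Let $D_\sigma$ be the least number of preimages of a regular value of $\uvec$ in $O_\sigma$. Then $D_\sigma\ge|w_\sigma|$, and by the area formula and Sard's theorem, $2\int|J|\ge\pi\sum_\sigma D_\sigma$. We must show that $\sum_\sigma D_\sigma\ge4N-5$.

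Since $\sum_\sigma\wt_\sigma=4k_0$ and $\sum_\sigma\sigma_j\wt_\sigma=4k_j$, we have
\begin{equation}\label{eq:abelian}
\sum_\sigma D_\sigma\ge\sum_\sigma|\wt_\sigma|-1\ge4|k_\mu|-1\quad\text{for each }\mu .
\end{equation}
Next, let $\sigma^j$ denote $\sigma$ with its $j$th sign reversed. In Appendix~\ref{sec:app} we show that, for every $\sigma$,
\begin{equation}\label{eq:claw}
D_\sigma+\sum_jD_{\sigma^j}\ge\sum_j|w_\sigma-w_{\sigma^j}|-2 .
\end{equation}
Choose $\tau$ so that $k_0,\tau_xk_x,\tau_yk_y,\tau_zk_z$ are all nonnegative or all nonpositive, and let $\tau'=-\tau$. The triples $\tau,\tau^j,\tau',\tau'^j$ label the eight octants once each. Applying (\ref{eq:claw}) at $\tau'$ gives
\begin{equation}\label{eq:twoclaws}
\sum_\sigma D_\sigma\ge\Big|w_\tau+\sum_jw_{\tau^j}\Big|+\sum_j|w_{\tau'}-w_{\tau'^j}|-2 .
\end{equation}
If $w$ is replaced by $\wt$, the first term on the right becomes $2|k_0|+\sum_j|k_j|$ and the second becomes $\sum_j|k_j|$. The replacement alters one wrapping number by one, and each wrapping number occurs at most three times in (\ref{eq:twoclaws}). Hence $\sum_\sigma D_\sigma\ge2\sum_\mu|k_\mu|-5$. With (\ref{eq:abelian}), this completes the proof.
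\end{proof}

The second estimate involves a single kink number. It applies also to surfaces which end on a midplane, where $\nvec$ is unconstrained and the degree of $\nvec$ gives no information.

\begin{lem}\label{lem:wind}
Let $S\subset R$ be a compact, oriented, piecewise-smooth surface, and let $\gamma\subset\partial S$ be an arc in the face $z=0$ joining the $x$-edge to the $y$-edge. Let $\zeta:S\to[0,1]$ be continuous and piecewise smooth, vanishing precisely on $\gamma$, with $\zeta<1$ almost everywhere. Suppose that the rest of $\partial S$ consists of arcs on each of which $x=0$, $y=0$ or $\zeta=1$. Then
\begin{equation}\label{eq:wind1}
\int_S(1-\zeta^2)\,|\nabla_S\nvec|^2\,dS\ge\pi q_z-\int_S\frac{|\nabla_S\zeta|^2}{1-\zeta^2}\,dS,
\end{equation}
and, for $0\le\lambda\le1$,
\begin{equation}\label{eq:wind2}
\int_S|\nabla_S\nvec|^2\,dS\ge\pi\lambda q_z-\lambda^2\int_S|\nabla_S\zeta|^2\,dS .
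\end{equation}
The same holds with the coordinates permuted.
\end{lem}

\begin{proof}
Let $\psi=1-\zeta^2$ and
\begin{equation}
g=\big(n_z^2+\zeta^2(1-n_z^2)\big)^{1/2},\qquad\beta=\frac{\psi}{1+g}\,(n_x\,dn_y-n_y\,dn_x).
\end{equation}
The function $g$ is the length of the vector $(\zeta n_x,\zeta n_y,n_z)$, so it is Lipschitz, and it is positive off $\gamma$. Thus Stokes' theorem applies to the one-form $\beta$ on each smooth piece of $S$, and the contributions of interior boundaries cancel. Along the arcs where $x=0$, $y=0$ or $\zeta=1$, $\beta$ vanishes. Along $\gamma$ we have $g=0$ and $\beta=d\phi$, where $\phi$ is the azimuthal angle of $\nvec$. By (\ref{eq:kink}),
\begin{equation}\label{eq:stokes}
\frac\pi2\,q_z=\left|\int_Sd\beta\right| .
\end{equation}

We estimate $d\beta$ off $\gamma$. Note that $1-g^2=\psi(1-n_z^2)$. Where $\nvec\ne\pm\zhat$ we therefore have $\beta=(1-g)\,d\phi$, and
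\begin{equation}
d\beta=-\frac1g\Big(\psi\,n_z\,dn_z+\zeta(1-n_z^2)\,d\zeta\Big)\wedge d\phi .
\end{equation}
At each point choose an orthonormal frame with $\partial_1\zeta=0$. Then $|dn_z\wedge d\phi|=|J|\le|\partial_1\nvec||\partial_2\nvec|$, and $(1-n_z^2)^{1/2}|d\zeta\wedge d\phi|\le|\nabla_S\zeta||\partial_1\nvec|$. Since $\big(|n_z|,\zeta(1-n_z^2)^{1/2}\big)/g$ is a unit vector, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dbeta}
|d\beta|\le|\partial_1\nvec|\,\big(\psi^2|\partial_2\nvec|^2+|\nabla_S\zeta|^2\big)^{1/2}.
\end{equation}
Where $\nvec=\pm\zhat$ we have $d\beta=\psi\,dn_x\wedge dn_y$, so (\ref{eq:dbeta}) holds there as well. By the arithmetic-geometric mean inequality,
\begin{equation}
2|d\beta|\le\psi|\nabla_S\nvec|^2+\frac{|\nabla_S\zeta|^2}{\psi},\qquad
2\lambda|d\beta|\le|\nabla_S\nvec|^2+\lambda^2|\nabla_S\zeta|^2,
\end{equation}
where the second inequality uses $\lambda\psi\le1$. Integrating and using (\ref{eq:stokes}), we obtain (\ref{eq:wind1}) and (\ref{eq:wind2}).
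\end{proof}

\begin{thm}\label{thm:lower}
For every reflection-symmetric topology,
\begin{equation}
\Emin\ge E_0-4\pi L_z(4+\Lambda^2).
\end{equation}
\end{thm}

\begin{proof}
Fix $\delta$ with $0\le\delta\le\min(\ell_x-\ell_y,\ell_z)$, and let $I$ be the segment from the origin to $\delta\xhat$. We estimate the energy in two disjoint regions of $R$.

{\it The inner region.} Let $S_1$ be the set of points with nonnegative coordinates at distance $\ell_z$ from $I$. It is a quarter-cylinder of length $\delta$, capped by an octant of a sphere. For $0<s<1$, the dilated surfaces $S_s=sS_1$ lie in $R$ and are disjoint. Let $\nuvec$ be their unit normal pointing away from $I$. On $S_1$ we have $\rvec\cdot\nuvec=\ell_z+\delta\nu_x$, so the volume element is $(\ell_z+\delta\nu_x)\,dS\,ds$. As $0\le\nu_x\le1$,
\begin{equation}\label{eq:split}
\ell_z+\delta\nu_x\ \ge\ \ell_z+\delta\nu_x^2\ =\ (\ell_z-\delta)+\delta(1-\nu_y^2)+\delta(1-\nu_z^2).
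\end{equation}
We treat the three terms on the right separately. Lemma~\ref{lem:area} applies to the first. For the others we use (\ref{eq:wind1}) on the face $r_j=0$, with $\zeta=\nu_j$, for $j=y,z$. The principal curvatures of $S_s$ lie between $0$ and $(s\ell_z)^{-1}$, so that $|\nabla_S\nu_j|^2\le(1-\nu_j^2)/(s\ell_z)^2$. The area of $S_s$ is $\frac\pi2s^2\ell_z(\ell_z+\delta)\le\pi(s\ell_z)^2$. Hence
\begin{equation}
\int_{S_s}(1-\nu_j^2)|\nabla_S\nvec|^2\,dS\ge\pi q_j-\pi\ge4\pi|k_j|-2\pi .
\end{equation}
Integrating over $s$, we find that the energy in the inner region is at least
\begin{multline}\label{eq:inner}
(\ell_z-\delta)(4\pi N-5\pi)+4\pi\delta\,(|k_y|+|k_z|-1)\\
\ge4\pi\Big(\ell_zN+\delta\,(|k_y|+|k_z|-N)\Big)-5\pi\ell_z .
\end{multline}

{\it The outer region.} For $0<s<\ell_y$, let $T_s$ be the set of points of $R$ whose projection onto the $xy$-plane is at distance $s$ from $I$. Since $\delta+\ell_y\le\ell_x$, this is a vertical strip of height $\ell_z$ and length $\delta+\pi s/2$, running from the face $y=0$ to the face $x=0$. The volume element is $dS\,ds$. From (\ref{eq:wind2}) with $\zeta=z/\ell_z$,
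\begin{equation}\label{eq:strip}
\int_{T_s}|\nabla_S\nvec|^2\,dS\ge\pi\lambda q-\lambda^2\,\frac{\delta+\pi s/2}{\ell_z}.
\end{equation}
For $s>\ell_z$ the strips do not meet the inner region. Taking $\lambda=1$ and using $\pi+1+\pi/2<2\pi$, we see that for such $s$ the right-hand side is at least $4\pi|k_z|-2\pi s/\ell_z$. So the strips with $\ell_z<s<\ell_y$ contribute at least
\begin{equation}\label{eq:outer}
4\pi(\ell_y-\ell_z)|k_z|-\pi\ell_z(\Lambda^2-1).
\end{equation}

Now take $\delta=\min(\ell_x-\ell_y,\ell_z)$ if $M>0$, and $\delta=0$ otherwise. The sum of (\ref{eq:inner}) and (\ref{eq:outer}) is then $E_0/8-\pi\ell_z(4+\Lambda^2)$, and the result follows from (\ref{eq:eight}).
\end{proof}

In thin prisms it is better to let $\lambda$ vary from strip to strip. Recall that $\Ecal$ is the infimum of the Dirichlet energy of tangent maps $O\to S^2$ with invariants $(e,K)$.

\begin{thm}\label{thm:lower2}
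For every reflection-symmetric topology,
\begin{equation}\label{eq:lower2}
\Emin\ge2\pi q^2L_z\log\left(1+\frac\Lambda q\right)=B_2,
\end{equation}
and
\begin{equation}\label{eq:lower3}
\Emin\ge4L_z\,\Ecal+2\pi q^2L_z\log\frac{q+\Lambda}{q+1}.
\end{equation}
\end{thm}

\begin{proof}
In (\ref{eq:strip}) take $\delta=0$ and $\lambda=q\ell_z/(q\ell_z+s)$. Since $\lambda s/\ell_z\le q$,
\begin{equation}\label{eq:strip2}
\int_{T_s}|\nabla_S\nvec|^2\,dS\ge\frac\pi2\lambda q=\frac\pi2\,\frac{q^2\ell_z}{q\ell_z+s}.
\end{equation}
Integrating over $0<s<\ell_y$ and multiplying by eight gives (\ref{eq:lower2}). For (\ref{eq:lower3}), integrate only over $\ell_z<s<\ell_y$. Then add the energy in the ball $|\rvec|<\ell_z$, which is at least $\ell_z\Ecal$ because each concentric spherical octant contributes at least $\Ecal$.
\end{proof}

Thus, whenever $L_y>L_z$, the lower bound in (\ref{eq:old2}) is strictly improved for every topology.

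\section{Elementary topologies}\label{sec:elem}

Let $\fvec_0,\fvec_x,\fvec_y,\fvec_z$ be the standard basis of the space of vectors $K$. We call the vectors $\pm\fvec_\mu\pm\fvec_{\mu'}$, with $\mu\ne\mu'$, {\it roots}. (They form the root system $D_4$.) We show that $K$ can be assembled economically from roots, and that each root can be carried by an edge of the prism.

\begin{prop}\label{prop:roots}
Let $K$ be an integer vector with $\sum_\mu k_\mu$ even. Then $K$ is a sum of $N(K)$ roots, of which exactly $|k_z|$ have nonzero $z$-component and exactly $M(K)$ have nonzero $y$- and $z$-components.
\end{prop}

\begin{proof}
The set of roots is invariant under changes of sign of the components, so we may assume that every $k_\mu\ge0$.

{\it Case 1. $N=\half\sum_\mu k_\mu$.} Form a list of length $2N$ consisting of $k_y$ copies of $\fvec_y$, followed by $k_z$ copies of $\fvec_z$, $k_0$ copies of $\fvec_0$ and $k_x$ copies of $\fvec_x$. For $1\le i\le N$, add the $i$th entry to the $(i+N)$th. No block is longer than $N$, so each sum is a root, and $k_z$ of these roots involve $\fvec_z$. The $i$th root is $\fvec_y+\fvec_z$ precisely when $i+N\le k_y+k_z$, which happens for $M$ values of $i$.

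{\it Case 2. $N=k_\mu>\half\sum_{\mu'}k_{\mu'}$ for some $\mu$.} For each $\mu'\ne\mu$, take $k_{\mu'}$ copies of $\fvec_\mu+\fvec_{\mu'}$. What remains of $K$ is $2m\fvec_\mu$ for some positive integer $m$. Write this as $m$ copies each of $\fvec_\mu+\fvec_{\mu''}$ and $\fvec_\mu-\fvec_{\mu''}$, where $\mu''\in\{0,x\}$ and $\mu''\ne\mu$. There are $k_\mu=N$ roots in all, and $k_z$ of them involve $\fvec_z$. The number involving both $\fvec_y$ and $\fvec_z$ is $k_z$ if $\mu=y$, is $k_y$ if $\mu=z$, and is zero otherwise. In each case this equals $M$.
\end{proof}

We say that an octant configuration is {\it regular} if it is locally Lipschitz and $|\rvec||\nabla\nvec|$ is bounded. The following is a version of the dipole construction of \cite{bcl}, with a pair of quarter-spheres in place of a sphere.

\begin{prop}\label{prop:insert}
Let $\nvec$ be a regular octant configuration with invariants $(e,K)$, and let $\alpha$ be a root with $\alpha_j=0$, where $j\in\{x,y,z\}$. Then for every $\eta>0$ there is a regular octant configuration $\nvec'$ with invariants $(e,K+\alpha)$ such that
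\begin{equation}
E_R(\nvec')\le E_R(\nvec)+4\pi\ell_j+\eta .
\end{equation}
\end{prop}

\begin{proof}
Let $a,b$ be the other two coordinate indices, and write $(r_a,r_b)=\rho(\cos\vartheta,\sin\vartheta)$. Let $\epsilon>0$ be small.

We first make $\nvec$ constant near the $j$-edge. Let $\chi(t)$ be $0$ for $t\le1$, $t-1$ for $1\le t\le2$, and $1$ for $t\ge2$. Let $\Pi:R\to R$ fix $r_j$ and multiply $r_a$ and $r_b$ by $\chi(\rho/\epsilon r_j)$. Then $\Pi$ is the identity outside the cone $\rho\le2\epsilon r_j$, and its Lipschitz constant is bounded independently of $\epsilon$. The linear homotopy from $\Pi$ to the identity preserves each face $r_i=0$ and avoids the origin. So $\nvec\circ\Pi$ is a regular octant configuration with invariants $(e,K)$, equal to $e_j\jhat$ for $\rho\le\epsilon r_j$. In the cone $\rho\le 2\epsilon r_j$ its gradient is $O(1/r_j)$, uniformly in $\epsilon$. Therefore $E_R(\nvec\circ\Pi)\le E_R(\nvec)+O(\epsilon^2)$.

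Next we define a map $\Uvec$ on the quarter-disk $t\le1$, $0\le\vartheta\le\pi/2$, with polar coordinates $(t,\vartheta)$. Let $\Theta(t)$ solve
\begin{equation}
-t\,\Theta'=|\sin\Theta|+\epsilon,\qquad\Theta(1)=0 .
\end{equation}
It reaches $2\pi$ at some $t_0>0$, and we set $\Theta=2\pi$ for $t\le t_0$. Given signs $\xi_a,\xi_b,\xi'_a,\xi'_b$, let
\begin{equation}
U_j=e_j\cos\Theta,\qquad(U_a,U_b)=|\sin\Theta|\times
\begin{cases}
(\xi_a\cos\vartheta,\ \xi_b\sin\vartheta),&\Theta\le\pi,\\
(\xi'_a\cos\vartheta,\ \xi'_b\sin\vartheta),&\Theta\ge\pi .
\end{cases}
\end{equation}
Then $\Uvec$ is Lipschitz, satisfies the tangent boundary conditions on the straight sides, and equals $e_j\jhat$ for $t=1$ and for $t\le t_0$. Its Dirichlet energy is
\begin{equation}
\frac\pi2\int_{t_0}^1\big(t^2\Theta'^2+\sin^2\Theta\big)\frac{dt}{t}\le\pi\int_0^{2\pi}(|\sin\Theta|+\epsilon)\,d\Theta=4\pi+2\pi^2\epsilon .
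\end{equation}
Let $\nvec'=\Uvec(\rho/\epsilon r_j,\vartheta)$ for $\rho\le\epsilon r_j$, and $\nvec'=\nvec\circ\Pi$ elsewhere. This is a regular octant configuration with edge signs $e$. In the cone $\rho\le\epsilon r_j$ we have $|\partial_j\nvec'|\le\epsilon|\partial_\rho\nvec'|$. By the scale invariance of the two-dimensional energy, the cone contributes at most $(1+\epsilon^2)(4\pi+2\pi^2\epsilon)\ell_j$. The energy estimate follows for small $\epsilon$.

It remains to find the change in $K$. The layer $0<\Theta<\pi$ covers once each of the two octants with $(\sigma_a,\sigma_b)=(\xi_a,\xi_b)$. It does so with sign $\omega\xi_a\xi_b$, where $\omega=\pm1$ depends only on $j$, $e_j$ and the orientation convention. The layer $\pi<\Theta<2\pi$ runs between the poles $\pm\jhat$ in the opposite direction. It covers the two octants with $(\sigma_a,\sigma_b)=(\xi'_a,\xi'_b)$ with sign $-\omega\xi'_a\xi'_b$. So $w_\sigma$ changes by
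\begin{equation}
\frac\omega4\Big((\sigma_a+\xi_a)(\sigma_b+\xi_b)-(\sigma_a+\xi'_a)(\sigma_b+\xi'_b)\Big).
\end{equation}
By (\ref{eq:wrap2}), $k_j$ is unchanged, while $(k_0,k_a,k_b)$ changes by
\begin{equation}
\frac\omega2\Big((\xi_a\xi_b,\ \xi_b,\ \xi_a)-(\xi'_a\xi'_b,\ \xi'_b,\ \xi'_a)\Big).
\end{equation}
The four vectors $(\xi_a\xi_b,\xi_b,\xi_a)$ are the vertices of a regular tetrahedron. Their nonzero half-differences are all twelve vectors with one entry $0$ and two entries $\pm1$. Hence the signs can be chosen so that $K$ changes by $\alpha$.
\end{proof}

In view of (\ref{eq:eight}), a root with vanishing $j$-component can be added along the $j$-edge at a cost, in the whole prism, arbitrarily close to $16\pi L_j$. Since regularity is preserved, the operation can be repeated.

\section{Upper bounds for the elastic energy}\label{sec:upper}

In this section $(\rho,\vartheta,z)$ are cylindrical coordinates about the $z$-axis. The part of a horizontal circle of radius $\rho$ about this axis which lies in $R$ has length at most
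\begin{equation}\label{eq:arc}
\frac\pi2\min(\rho,\ell_y).
\end{equation}
For $\rho>\ell_y$ this follows from $\rho\arcsin(\ell_y/\rho)\le\pi\ell_y/2$.

\begin{thm}\label{thm:upper}
For every reflection-symmetric topology,
\begin{equation}
\Emin\le E_0+4\pi L_z(3+\log\Lambda).
\end{equation}
\end{thm}

\begin{proof}
We start from the regular configuration $\nvec_0=(e_xx,e_yy,e_zz)/|\rvec|$. Its edge signs are $e$, and its wrapping numbers vanish for $\sigma\ne e$, so it has $K=0$. Its energy density is $2/|\rvec|^2$, and
\begin{equation}
\int_0^{\ell_z}\frac{dz}{\rho^2+z^2}\le\min\left(\frac{\pi}{2\rho},\frac{\ell_z}{\rho^2}\right).
\end{equation}
Using (\ref{eq:arc}), and dividing the $\rho$-integral at $\ell_z$ and $\ell_y$, we get
\begin{equation}\label{eq:hedgehog}
8E_R(\nvec_0)\le8\pi\ell_z\left(\frac\pi2+\log\Lambda+1\right)\le4\pi L_z(3+\log\Lambda).
\end{equation}

Decompose $K$ as in Proposition~\ref{prop:roots}, and add the roots one at a time by Proposition~\ref{prop:insert}. The $N-|k_z|$ roots with zero $z$-component are placed on the $z$-edge. The $|k_z|-M$ roots with nonzero $z$-component and zero $y$-component are placed on the $y$-edge. The remaining $M$ roots have the form $\pm\fvec_y\pm\fvec_z$. If $L_x\le L_y+L_z$, they are placed on the $x$-edge. Otherwise, each is written as $(\pm\fvec_y+\fvec_0)+(\pm\fvec_z-\fvec_0)$, and the two terms are placed on the $z$-edge and the $y$-edge respectively. Up to an arbitrarily small error, the total cost is at most
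\begin{equation}
16\pi\Big(L_z(N-|k_z|)+L_y(|k_z|-M)+\min(L_x,\,L_y+L_z)\,M\Big)=E_0 .
\end{equation}
\end{proof}

Theorems~\ref{thm:lower} and \ref{thm:upper} together give (\ref{eq:main}). When $\Lambda$ is large compared with $q$, it is wasteful to carry the winding $k_z$ along an edge. Instead we let $\nvec$ turn towards $\pm\zhat$ in a layer above the face $z=0$, as is done in \cite{mrz08}, and let it become nearly planar far from the corner.

\begin{thm}\label{thm:upper2}
For every reflection-symmetric topology, with $B_1$ and $B_2$ as in {\rm(\ref{eq:B})},
\begin{equation}\label{eq:upper2}
\Emin\le2B_1+10B_2 .
\end{equation}
If $\Lambda\ge q$, then moreover
\begin{equation}\label{eq:upper3}
\Emin\le2B_1+2\pi q^2L_z\left(\log\frac\Lambda q+\frac{13}2\right).
\end{equation}
\end{thm}

\begin{proof}
Let $K^*=(e_zk_z,0,0,k_z)$ and $K'=K-K^*=(k_0',k_x,k_y,0)$. On the four octants with $\sigma_z=-e_z$, (\ref{eq:wrap2}) gives
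\begin{equation}\label{eq:lowerhemi}
w_\sigma=\half(k'_0+\sigma_xk_x+\sigma_yk_y).
\end{equation}
Let $A,B,C$ denote $|k'_0|,|k_x|,|k_y|$ in any order. The absolute values of these four wrapping numbers are $\half|A\pm B\pm C|$. Their sum is at least $2A$. It is also at least
\[
\half\big((A+B+C)+(A+B-C)+(A-B+C)+(-A+B+C)\big)=A+B+C .
\]
Hence $2N(K')\le\sum_\sigma|w_\sigma|$. By Proposition~\ref{prop:roots}, $K'$ is a sum of $N(K')$ roots with zero $z$-component. Adding these along the $z$-edge, we find that
\begin{equation}\label{eq:reduce}
\Emin\le8E_R(\nvec^*)+16\pi L_zN(K')\le8E_R(\nvec^*)+2B_1
\end{equation}
for every regular octant configuration $\nvec^*$ with invariants $(e,K^*)$. It remains to choose $\nvec^*$.

{\it Case 1. $\Lambda<q$.} $K^*$ is a sum of $|k_z|$ roots with zero $y$-component, which we add to $\nvec_0$ along the $y$-edge. By (\ref{eq:hedgehog}) and $3+\log\Lambda\le3\Lambda$, up to an arbitrarily small error,
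\begin{equation}
8E_R(\nvec^*)\le\pi L_y(12+16|k_z|)\le12\pi qL_y .
\end{equation}
The last step holds because $q=1$ if $k_z=0$, and $q\ge3|k_z|$ otherwise. Since $\log(1+X)\ge X\log2$ for $0\le X\le1$, we have $B_2\ge2\pi qL_y\log2$. Thus $12\pi qL_y<10B_2$, and (\ref{eq:upper2}) follows.

{\it Case 2. $\Lambda\ge q$.} Let $m=e_xe_y-4k_z$, so that $|m|=q$. Take
\begin{equation}
\nvec^*=\big(e_x\sech t\,\cos m\vartheta,\ \ e_x\sech t\,\sin m\vartheta,\ \ e_z\tanh t\big),\qquad
t=\frac{qz}{\rho}\min\left(1,\frac{q\ell_z}{\rho}\right),
\end{equation}
with $\nvec^*=e_z\zhat$ on the $z$-edge. As $m\equiv e_xe_y\pmod4$, this field satisfies the tangent boundary conditions and has edge signs $e$. By (\ref{eq:kink}), its kink number on the face $z=0$ is $k_z$. Since $e_zn^*_z\ge0$, its wrapping numbers vanish for $\sigma_z=-e_z$. By (\ref{eq:lowerhemi}), its invariants are therefore $(e,K^*)$. Its energy density is
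\begin{equation}
|\nabla\nvec^*|^2=\sech^2t\,\left(|\nabla t|^2+\frac{q^2}{\rho^2}\right).
\end{equation}

For $\rho\le q\ell_z$, the density equals $\rho^{-2}(2q^2+t^2)\sech^2t$, while $|\rvec|^2=\rho^2(1+t^2/q^2)$. It follows that $\nvec^*$ is regular. Also,
\begin{equation}
\int_0^{\ell_z}|\nabla\nvec^*|^2\,dz\le\frac1{q\rho}\int_0^\infty(2q^2+t^2)\sech^2t\,dt=\frac{2q^2+\pi^2/12}{q\rho}\le\frac{3q}{\rho}.
\end{equation}
So this region contributes at most $\frac32\pi q^2\ell_z$ to $E_R$.

For $\rho\ge q\ell_z$ we have $z\le\rho$, so that $|\nabla t|^2\le5q^4\ell_z^2/\rho^4$. By (\ref{eq:arc}), this region contributes at most
\begin{equation}
\frac\pi2\ell_z\int_{q\ell_z}^\infty\left(\frac{q^2\min(\rho,\ell_y)}{\rho^2}+\frac{5q^4\ell_z^2}{\rho^3}\right)d\rho=\frac\pi2q^2\ell_z\left(\log\frac\Lambda q+\frac72\right).
\end{equation}
Adding the two contributions and substituting in (\ref{eq:reduce}) gives (\ref{eq:upper3}). Then (\ref{eq:upper2}) follows, because $\log X+13/2\le10\log(1+X)$ for $X\ge1$.
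\end{proof}

\section{Discussion}\label{sec:disc}

In a fixed prism, (\ref{eq:main}) says that $\Emin=E_0+O(1)$ uniformly over the reflection-symmetric topologies. Now $E_0\ge16\pi L_zN$, and only finitely many topologies have $N$ below a given value. So $\Emin/E_0\to1$ along every sequence of distinct topologies. For small $N$ and nearly cubic prisms, the bounds (\ref{eq:old2}) can still be numerically closer than (\ref{eq:main}).

We can also say how sharp (\ref{eq:old2}) is. For a cube, (\ref{eq:main}) reads
\begin{equation}
-20\pi L_z\le\Emin-16\pi L_zN\le12\pi L_z .
\end{equation}
Combined with Lemma~\ref{lem:area} and (\ref{eq:old2}), this gives $-5\pi\le\Ecal-4\pi N\le3\pi$. In a cube, then, the lower bound of \cite{mrz09} is correct to within $32\pi L_z$. In other prisms it can fail to be asymptotically sharp. For example, $K=(k,0,0,k)$ and $K=(0,0,k,k)$ both have $4L_z\Ecal\sim16\pi L_z|k|$, whereas their infimum energies are asymptotic to
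\begin{equation}
16\pi L_y|k|\qquad\text{and}\qquad16\pi\min(L_x,\,L_y+L_z)\,|k|
\end{equation}
respectively. The upper bound in (\ref{eq:old2}) is never asymptotically sharp, since $E_0\le16\pi L_xN$ and $L_x<L$.

In the opposite regime, where the topology is fixed and $\Lambda\to\infty$, (\ref{eq:lower2}) and (\ref{eq:upper3}) give
\begin{equation}
\Emin=2\pi q^2L_z\log\Lambda+O(L_z),
\end{equation}
uniformly in $L_x$. By (\ref{eq:main2}), the dependence of the energy on $k_z$ changes from quadratic, up to a logarithm, to linear when $q$ is comparable to $\Lambda$.

These estimates show that neither error term in (\ref{eq:main}) can be reduced in order. For $K=0$ we have $E_0=0$, while $\Emin\ge2\pi L_z\log(1+\Lambda)$. For $K=(e_zk_z,0,0,k_z)$, with $\Lambda\to\infty$ and $q\sim\Lambda/10$, we have $E_0\sim0.4\pi\Lambda^2L_z$ and $B_1=O(\Lambda L_z)$. Then (\ref{eq:upper3}) gives $\Emin\le0.18\pi\Lambda^2L_z$ for large $\Lambda$.

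We have not determined the bounded remainder $\Emin-E_0$, nor whether the infimum is attained. It would be interesting to obtain an analogue of (\ref{eq:main}) without reflection symmetry. There, concentration along diagonals of the faces and of the prism should compete with concentration along edges, and one expects $E_0$ to be replaced by a nonabelian minimal connection of the kind suggested in \cite{mrz09}.

\appendix
\section{Preimages of adjacent octants}\label{sec:app}

We prove (\ref{eq:claw}) for a smooth map $\uvec:O\to S^2$ with $u_j=0$ on the side $s_j=0$ of $O$, which we call side $j$.

Choose regular values $\pvec_0\in O_\sigma$ and $\pvec_j\in O_{\sigma^j}$ having $D_\sigma$ and $D_{\sigma^j}$ preimages respectively. Join $\pvec_0$ to each $\pvec_j$ by a smooth embedded arc $\gamma_j$ in the open quarter-sphere $\{\svec\,|\,\sigma_is_i>0\text{ for }i\ne j\}$. We take the three arcs to leave $\pvec_0$ in distinct directions and to be otherwise disjoint. By the transversality theorem \cite{gp}, after a small perturbation away from their endpoints, the arcs are transverse to $\uvec$ and to its restrictions to the sides of $O$.

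Each $\uvec^{-1}(\gamma_j)$ is then a compact one-manifold. Its endpoints are the preimages of $\pvec_0$ and $\pvec_j$, together with finitely many interior points of side $j$. It meets no other side, because $\gamma_j$ avoids the other two coordinate circles. Thus, apart from closed loops, which play no part,
\begin{equation}
\Gamma=\uvec^{-1}(\gamma_x\cup\gamma_y\cup\gamma_z)
\end{equation}
is a finite graph embedded in $O$. The preimages of $\pvec_0$ are vertices of valence three. The preimages of the $\pvec_j$ and the points on $\partial O$ are vertices of valence one.

Let $G$ be a connected component of $\Gamma$. Let $v_\mu$ be the number of preimages of $\pvec_\mu$ in $G$, and let $d_\mu$ be their number counted with the sign of the Jacobian. Let $m_j$ be the number of points of $G$ on side $j$. Give $\uvec^{-1}(\gamma_j)$ the preimage orientation. Its arcs begin at positive preimages of $\pvec_0$ and negative preimages of $\pvec_j$, and end at negative preimages of $\pvec_0$ and positive preimages of $\pvec_j$; any other endpoints lie on side $j$. Since each arc has one beginning and one end,
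\begin{equation}\label{eq:ends}
|d_0-d_j|\le m_j .
\end{equation}

Suppose that $G$ misses one of the sides, say side $z$. Then $d_z=d_0$ by (\ref{eq:ends}), and
\begin{equation}\label{eq:typical}
\sum_j|d_0-d_j|=|d_0-d_x|+|d_z-d_y|\le\sum_\mu v_\mu .
\end{equation}

Suppose instead that $G$ meets all three sides. A connected graph with $v_0$ vertices of valence three and $l$ of valence one has $(3v_0+l)/2\ge v_0+l-1$ edges, so $l\le v_0+2$. By (\ref{eq:ends}),
\begin{equation}\label{eq:special}
\sum_j|d_0-d_j|\le\sum_jm_j\le v_0+2 .
\end{equation}
At most one component is of this kind. Indeed, such a component contains a tree with three leaves, one on each side of $O$. The tree cuts $O$ into three regions, each of which misses one side, and every other component lies in one of these regions.

Up to an overall sign, $w_\sigma-w_{\sigma^j}$ is the sum of $d_0-d_j$ over all components. Summing (\ref{eq:typical}) and (\ref{eq:special}), we obtain
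\begin{equation}
\sum_j|w_\sigma-w_{\sigma^j}|\le D_\sigma+\sum_jD_{\sigma^j}+2,
\end{equation}
which is (\ref{eq:claw}).

\end{document}
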